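\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\oB}{\omega_B}
\newcommand{\oE}{\omega_{KE}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Bergman and K\"ahler--Einstein Metrics]{Comparison of the Bergman and K\"ahler--Einstein Metrics on Domains of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

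\begin{abstract}
We show that the Bergman and K\"ahler--Einstein metrics of a smoothly bounded pseudoconvex domain can be equivalent near a boundary point of finite type only if that point is $h$-extendible. The same condition is necessary for the Bergman curvature to be bounded, and for the existence of a complete K\"ahler metric with negatively pinched holomorphic sectional curvature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup and Problem}
Let $\Omega$ be a bounded pseudoconvex domain in $\C^n$ and let $K$ be its Bergman kernel on the diagonal. For a K\"ahler form $\omega=i\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ we write
\[
\det\omega=\det(g_{j\bar k}),\qquad \Ric(\omega)=-\ddb\log\det\omega .
\]
There are two canonical K\"ahler metrics on $\Omega$. One is \textit{the Bergman metric} $\oB=\ddb\log K$. The other is \textit{the K\"ahler--Einstein metric} $\oE$ of \cite{CY80,MY}, the unique complete K\"ahler metric with $\Ric(\oE)=-\oE$. We call them \textit{equivalent} on a set if $A^{-1}\oE\le\oB\le A\,\oE$ there for some constant $A$. The function $J=\det\oB/K$ is \textit{the Bergman invariant}.

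Now suppose that $\Omega=\{r<0\}$ has $C^\infty$ boundary, and let $p\in b\Omega$. A \textit{curve at $p$} is a non-constant holomorphic germ $\gamma:(\C,0)\to(\C^n,p)$. Put
\[
T(\gamma)=\ord(r\circ\gamma),\qquad \Delta_1=\sup_\gamma\frac{T(\gamma)}{\ord(\gamma-p)},
\]
where $\ord$ is the order of vanishing at $0$. The point $p$ is of \textit{finite type} if $\Delta_1<\infty$. If we allow only curves in a given complex affine subspace of dimension $n-q+1$ through $p$, and then take the infimum over such subspaces, we get the \textit{$q$-type} $\Delta_q$ of D'Angelo \cite{DA}.

We also need Catlin's \textit{multitype} $(m_1,\dots,m_n)$ of $p$. It is the lexicographically largest distinguished weight, and we use it only through the following two facts from \cite{Ca84}.
\begin{enumerate}
\item[(C1)] Let $k_1\le\dots\le k_n$ be positive integers. Suppose that, in some holomorphic coordinates centered at $p$, every monomial $z^\alpha\bar z^\beta$ in the Taylor series of $r$ has $\sum(\alpha_j+\beta_j)/k_j\ge1$. Then $(k_1,\dots,k_n)\le(m_1,\dots,m_n)$ in the lexicographic order.
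\item[(C2)] $m_j\le\Delta_{n-j+1}$ for every $j$, and some non-singular curve at $p$ has $T(\gamma)\ge m_n$.
\end{enumerate}

\begin{definition}
A point of finite type is said to be $h$-extendible if $m_j=\Delta_{n-j+1}$ for every $j$.
\end{definition}

This notion is due to Yu \cite{Yu} and, under the name semiregular, to Diederich and Herbort \cite{DH}. Points of finite type are $h$-extendible if $n=2$ or if $\Omega$ is convex, but in general they are not.

Yau \cite{Yau} asked when $\oB$ and $\oE$ coincide. We study the quantitative form of his question.\\

\begin{enumerate}
\item[] \textbf{Comparison Problem.} Are $\oB$ and $\oE$ equivalent on every smoothly bounded pseudoconvex domain of finite type? If not, what does their equivalence require of the boundary?\\
\end{enumerate}

\subsection{Background}
The two metrics are equivalent on domains with the uniform squeezing property, by a theorem of Yeung \cite{Ye}. This class contains all bounded convex and all strongly pseudoconvex domains. Wu and Yau \cite{WY} proved equivalence on simply connected complete K\"ahler manifolds with negatively pinched sectional curvature. Cho and Lee \cite{CL} obtained it from bounds on $J$, assuming that $\oB$ is complete and has bounded curvature.

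On domains of finite type in $\C^2$, Catlin \cite{Ca89} determined the size of the Bergman metric and McNeal \cite{Mc} showed that its curvature is bounded. In higher dimensions, Boas, Straube and Yu \cite{BSY} showed that the holomorphic sectional curvature of $\oB$ has finite non-tangential limits at $h$-extendible points.

The negative results for finite type concern particular domains in $\C^3$. Diederich, Forn\ae ss and Herbort \cite{DFH} found a real analytic domain on which the Bergman and Kobayashi metrics are not equivalent. Wu and Yau \cite{WY} noted that this domain has no complete K\"ahler metric with negatively pinched sectional curvature. Forn\ae ss and Rong \cite{FR} gave domains of finite type without the uniform squeezing property. The closest result to ours is due to Herbort \cite{He07}. He proved that the holomorphic sectional curvature of $\oB$ is unbounded on
\[
\{\operatorname{Re}z_1+|z_1|^2+|z_2|^{2m}+|z_2z_3|^{2a}+|z_3|^{2m}<0\},\qquad m>2a .
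\]
To our knowledge, no domain of finite type has been shown to have inequivalent Bergman and K\"ahler--Einstein metrics.

\subsection{Outline and Results}
Our main theorem answers the first question in the negative. It also gives an obstruction that is present at every point of finite type outside the $h$-extendible class.

\begin{theorem}\label{Main}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain and let $p\in b\Omega$ be of finite type. If $\oB$ and $\oE$ are equivalent on $\Omega\cap W$ for some neighborhood $W$ of $p$, then $p$ is $h$-extendible. In particular, for every $n\ge3$ there is a bounded pseudoconvex domain of finite type in $\C^n$, with smooth real algebraic boundary, on which the two metrics are not equivalent.
\end{theorem}

The proof has an interior part and a boundary part. The interior part (Section 2) needs no smoothness of $b\Omega$.

\begin{theorem}\label{Curv}
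Let $\Omega$ be a bounded pseudoconvex domain and let $W'\Subset W$ be open subsets of $\C^n$. If $\oB$ and $\oE$ are equivalent on $\Omega\cap W$, then the curvature tensor of $\oB$ is bounded on $\Omega\cap W'$.
\end{theorem}

The same method removes the curvature hypothesis from the criterion of \cite{CL} on hyperconvex domains.

\begin{theorem}\label{Inv}
Let $\Omega$ be a bounded hyperconvex domain. Then $\log J$ is bounded if and only if $\oB$ and $\oE$ are equivalent on $\Omega$ and $\log(K/\det\oE)$ is bounded.
\end{theorem}

The boundary part (Sections 3 and 4) turns curvature bounds into information about orders of contact.

\begin{theorem}\label{Bdry}
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain and let $p\in b\Omega$ be of finite type. Suppose that one of the following holds:
\begin{enumerate}
\item the scalar curvature of $\oB$ is bounded below near $p$,
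\item $\Omega$ has a complete K\"ahler metric whose holomorphic sectional curvature lies between two negative constants.
\end{enumerate}
Then $p$ is $h$-extendible.
\end{theorem}

Thus the Bergman curvature is unbounded, as in Herbort's example, near every point of finite type that is not $h$-extendible. No symmetry or normal form is assumed. The only boundary estimate for the kernel that we use is the elementary one, $c\le K\le C\delta^{-2n}$, where $\delta$ is the distance to $b\Omega$.

We write $\D(s)\subset\C$ and $\B(s)\subset\C^n$ for the disc and the ball of radius $s$ about the origin, $\B=\B(1)$, and $\omega_0$ for the Euclidean K\"ahler form. The positive constants $c$ and $C$ may change from line to line.

\section{Proofs of Theorems \ref{Curv} and \ref{Inv}}

We begin with Kobayashi's description of the Bergman metric \cite{Ko}. Let $\{f_j\}_{j\ge0}$ be an orthonormal basis of the Bergman space, and put
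\[
F=(f_0,f_1,\dots):\Omega\to\ell^2,\qquad \Lambda=F\wedge\partial_1F\wedge\dots\wedge\partial_nF .
\]
Then $|F|^2=K$, and computing a Gram determinant gives
\begin{equation}\label{gram}
|\Lambda|^2=K^{n+1}\det\oB .
\end{equation}
Consequently
\begin{equation}\label{theta}
\theta:=(n+1)\oB-\Ric(\oB)=\ddb\log|\Lambda|^2\ge0 .
\end{equation}
The forms $\oB$, $\theta$ and $\oB+\theta$ are the pull-backs of Fubini--Study forms under the maps $[F]$, $[\Lambda]$ and $[F\otimes\Lambda]$.

The Gauss equation has two consequences here. First, the K\"ahler metrics $\oB$ and $\oB+\theta$ have bisectional curvature at most $2$. Second, the squared norm of the second fundamental form of $[F]$ is $\tr_{\oB}\theta$. So on any subset of $\Omega$ the following three conditions are equivalent: the curvature tensor of $\oB$ is bounded, its scalar curvature is bounded below, and $\theta\le C\oB$.

Let $\Delta_{KE}u=\tr_{\oE}\ddb u$. Suppose that $\omega$ is a K\"ahler metric with bisectional curvature at most $2$, and let $S=\tr_{\oE}\omega$. The Chern--Lu inequality \cite{Lu} states that
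\begin{equation}\label{chernlu}
\Delta_{KE}\log S\ge-1-2S .
\end{equation}
We absorb the last term by adding a bounded potential, as is done in the Laplacian estimate of \cite{JMR}. We then apply the following local form of the Cheng--Yau maximum principle \cite{CY75}. Its standard proof is recalled in Appendix A.

\begin{lemma}\label{maxp}
Let $a,b,c,\rho>0$. If $u$ is smooth and $\Delta_{KE}u\ge ae^{bu}-c$ on the $\oE$-ball of radius $\rho$ about $q$, then $u(q)\le C(n,a,b,c,\rho)$.
\end{lemma}

We also recall that $\oB\ge c\,\omega_0$ on any bounded domain.

\begin{proof}[Proof of Theorem \ref{Curv}]
On $\Omega\cap W$ we have $\oE\ge c\,\omega_0$. Hence there is $\rho>0$ such that the $\oE$-balls of radius $\rho$ centered in $\Omega\cap W'$ lie in $W$. Put
\[
\phi=\log\frac{\det\oB}{\det\oE},\qquad S=\tr_{\oE}(\oB+\theta).
\]
By hypothesis, $\phi$ and $\tr_{\oE}\oB$ are bounded on $\Omega\cap W$. By \eqref{theta} and the Einstein equation,
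\[
\ddb\phi=(\oB+\theta)-(n+2)\oB-\oE .
\]
So $\Delta_{KE}\phi\ge S-C$ on $\Omega\cap W$. Together with \eqref{chernlu}, this shows that $u=\log S+3\phi$ satisfies
\[
\Delta_{KE}u\ge S-C\ge ce^u-C\quad\text{on }\Omega\cap W .
\]
By Lemma \ref{maxp}, $S$ is bounded on $\Omega\cap W'$. Therefore $\theta\le C\oE\le C\oB$ there.
\end{proof}

For the remaining arguments of this section we fix $q\in\Omega$ and choose the basis so that
\begin{equation}\label{adapted}
f_j(q)=0\ \text{ for } j\ge1,\qquad df_j(q)=0\ \text{ for } j>n .
\end{equation}
Let $U_q=\{|f_0|^2>K/2\}$, which is a neighborhood of $q$, and let $y=(f_j/f_0)_{j\ge1}$. On $U_q$ we have $|y|<1$ and
\begin{equation}\label{ylower}
\oB=\ddb\log(1+|y|^2)\ge\frac{\ddb|y|^2}{(1+|y|^2)^2}\ge\frac14\,\ddb|y|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Inv}]
The ``if'' part is immediate. For the converse, assume $A^{-1}\le J\le A$ and put $h=\log(K/\det\oE)$. Then
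\[
\ddb h=\oB-\oE,\qquad \frac{\det\oB}{\det\oE}=Je^h .
\]

\noindent\textit{Step One.} The function $h$ is bounded above.

The arithmetic-geometric mean inequality gives $\Delta_{KE}h\ge n(Je^h)^{1/n}-n$, so Lemma \ref{maxp} applies.\\

\noindent\textit{Step Two.} The function $h$ is bounded below.

On a bounded hyperconvex domain, $|f|^2/K$ tends to $0$ at the boundary for every square integrable holomorphic $f$, see \cite{BP,He99}. Hence $U_q\Subset\Omega$. The function $b=-\log(1-|y|^2)$ is non-negative, vanishes at $q$, and tends to $+\infty$ at $bU_q$. By \eqref{ylower},
\[
\ddb b\le e^{2b}\,\ddb|y|^2\le4e^{2b}\oB .
\]
At a point where $h+2nb$ attains its minimum on $U_q$ we therefore have $\oE\le(1+8n)e^{2b}\oB$. Taking determinants gives $e^{-h-2nb}\le(1+8n)^nA$ at that point. It follows that $e^{-h(q)}\le(1+8n)^nA$, and $q$ was arbitrary.\\

\noindent\textit{Step Three.} The metrics are equivalent.

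Let $S=\tr_{\oE}\oB$. By \eqref{chernlu},
\[
\Delta_{KE}(\log S+3h)\ge S-1-3n .
\]
Since $h$ is bounded, Lemma \ref{maxp} shows that $S$ is bounded. So the eigenvalues of $\oB$ with respect to $\oE$ are bounded above. Their product $Je^h$ is bounded away from zero, hence so is each eigenvalue.
\end{proof}

We close this section by showing that a curvature bound produces coordinate balls of a fixed size. The idea of using $\Lambda$ to control Bergman's representative coordinates is taken from Dinew \cite{Di}.

\begin{proposition}\label{charts}
Suppose that $\oB$ is complete and that its scalar curvature is bounded below on $\Omega\cap W$. Let $W'\Subset W$. Then for every $q\in\Omega\cap W'$ there is an injective holomorphic map $\Phi_q:\B\to\Omega$ with
\begin{equation}\label{bilip}
\Phi_q(0)=q,\qquad C^{-1}\omega_0\le\Phi_q^*\oB\le C\omega_0,
\end{equation}
where $C$ does not depend on $q$.
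\end{proposition}

\begin{proof}
Choose the basis as in \eqref{adapted} and let $x=(f_1/f_0,\dots,f_n/f_0)$. The component of $\Lambda$ with indices $0,1,\dots,n$ is $\Lambda_0=f_0^{n+1}\det x'$. At $q$ we have $|f_0|=|F|$ and $|\Lambda_0|=|\Lambda|$.

On $\Omega\cap W$ the maps $[F]$ and $[\Lambda]$ have bounded derivatives with respect to $\oB$, because $\theta\le C\oB$ there. Hence there is $\rho>0$, independent of $q$, such that the $\oB$-ball $G$ of radius $\rho$ about $q$ lies in $W$ and
\[
|f_0|^2>\tfrac12|F|^2,\qquad |\Lambda_0|^2>\tfrac12|\Lambda|^2\qquad\text{on }G .
\]
By \eqref{ylower}, the eigenvalues of $x^*\omega_0$ with respect to $\oB$ are at most $4$ on $G$. By \eqref{gram} and $|f_0|^2\le K$, their product is
\[
\frac{|\det x'|^2}{\det\oB}=\frac{|\Lambda_0|^2}{|f_0|^{2n+2}\det\oB}\ge\frac{|\Lambda_0|^2}{|\Lambda|^2}>\frac12 .
\]
Thus $x$ is a local biholomorphism on $G$ with $4^{-n}\oB\le x^*\omega_0\le4\oB$.

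Since $\oB$ is complete, every radius of $\B(c\rho)$ lifts to a path in $G$ starting at $q$, where $c=c(n)$. These lifts define a holomorphic right inverse of $x$ on $\B(c\rho)$. After rescaling, it is the required map.
\end{proof}

\section{A Criterion for $h$-Extendibility}

In this section and the next, $\Omega$ is smoothly bounded and pseudoconvex, $p=0$ is a boundary point of finite type, and $\nu$ is the inner unit normal at $p$. No metric appears in the following theorem.

\begin{theorem}\label{Crit}
Suppose that for all small $t>0$ there are holomorphic maps $\varphi_t:\B\to\C^n$ which satisfy
\begin{enumerate}
\item $\varphi_t(0)=0$, $\varphi_t'(0)$ is invertible, and $t\nu+\varphi_t(\B)\subset\Omega$,
\item for every curve $\gamma$ at $p$, every $\epsilon>0$ and all $t<t(\gamma,\epsilon)$, there is a holomorphic map $\sigma:\D(t^{1/T(\gamma)+\epsilon})\to\B$ with $\sigma(0)=0$ and $\varphi_t\circ\sigma=\gamma$.
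\end{enumerate}
Then $p$ is $h$-extendible.
\end{theorem}

\begin{proof}
We first use the curves at $p$ to select coordinates that do not depend on $t$. We then show that a slightly shrunken image of $\varphi_t$ is almost a polydisc in these coordinates.\\

\noindent\textit{Step One.} Choice of coordinates.

Let $\Oo$ be the ring of holomorphic germs at $0$ and $\mm$ its maximal ideal. For $f\in\Oo$ and $a\ge0$ define
\[
v(f)=\inf_\gamma\frac{\ord(f\circ\gamma)}{T(\gamma)},\qquad I_a=\{f\in\Oo: v(f)>a\}.
\]
The sets $I_a$ and $\{v\ge a\}$ are linear subspaces. They have finite codimension, because $v\ge k/\Delta_1$ on $\mm^k$. In particular, $v$ takes only finitely many values in any bounded interval. For $f\in\mm\setminus\mm^2$ we have $1/\Delta_1\le v(f)\le1$, where the upper bound comes from any line on which $f$ has a simple zero.

The images of the subspaces $\{v\ge a\}$, $a>0$, form a finite chain in $\mm/\mm^2$. Choose a basis of $\mm/\mm^2$ that contains a basis of each member of this chain. Represent each basis element by a germ for which $v$ is as large as possible. This gives holomorphic coordinates $z_1,\dots,z_n$ at $0$. Put $\mu_j=v(z_j)$ and order the coordinates so that $1\ge\mu_1\ge\dots\ge\mu_n>0$. By the definition of $v$,
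\begin{equation}\label{curves}
\ord(z_j\circ\gamma)\ge\mu_jT(\gamma)\quad\text{for every }\gamma\text{ and }j .
\end{equation}
If $v(f)>\mu_j$, then $df(0)$ is a combination of those $dz_k(0)$ with $\mu_k>\mu_j$. Hence
\begin{equation}\label{dual1}
\frac{\partial f}{\partial z_j}(0)=0\quad\text{for }f\in I_{\mu_j}.
\end{equation}

In the same way, choose germs $e_1,\dots,e_m$ that represent a basis of $\Oo/I_{1/2}$ adapted to the images of the subspaces $\{v\ge a\}$. Put $v_i=v(e_i)\le\frac12$, and regard the dual basis $e_1^*,\dots,e_m^*$ as functionals on $\Oo$. Then
\begin{equation}\label{dual2}
e_i^*(f)=0\quad\text{for }f\in I_{v_i}.
\end{equation}

\medskip
\noindent\textit{Step Two.} A Cauchy estimate.

Given $\epsilon>0$, let $B_t=\varphi_t(\B(t^\epsilon))$. The maps $\varphi_t$ are uniformly bounded, so $B_t\subset\B(Ct^\epsilon)$ by the Schwarz lemma. If $f\in\Oo$ and the germ $f\circ\varphi_t$ extends holomorphically to $\B(t^\epsilon)$, let $\|f\|_t$ be the supremum of the modulus of the extension.

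Let $\lambda$ be a linear functional on $\Oo$ that vanishes on $I_a$, and let $\eta>0$. We claim that if $\epsilon$ is small enough, then for all small $t$ and all such $f$,
\begin{equation}\label{cauchy}
|\lambda(f)|\le Ct^{-a-\eta}\|f\|_t .
\end{equation}

Let $\ell_{\gamma,k}(f)$ be the $k$-th Taylor coefficient of $f\circ\gamma$. The common kernel of the functionals $\ell_{\gamma,k}$ with $k/T(\gamma)<a+\eta/2$ is $\{v\ge a+\eta/2\}$. This subspace has finite codimension and lies in $I_a$. Hence $\lambda$ is a linear combination of \textit{finitely many} of these functionals.

Consider one of them. By (2) and the Schwarz lemma, $\sigma$ maps $\D(t^{1/T(\gamma)+2\epsilon})$ into $\B(t^\epsilon)$. Since $f\circ\gamma=(f\circ\varphi_t)\circ\sigma$, we obtain
\[
|\ell_{\gamma,k}(f)|\le t^{-k/T(\gamma)-2k\epsilon}\|f\|_t .
\]
So \eqref{cauchy} holds once $2k\epsilon<\eta/2$ for the finitely many values of $k$ involved.

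Now fix $0<\eta<\frac12$. Choose $\epsilon$ so that \eqref{cauchy} holds for all the functionals in \eqref{dual1} and \eqref{dual2}. From here on, constants may depend on $\eta$ and $\epsilon$ but not on $t$.\\

\noindent\textit{Step Three.} The polarized defining function is small on $B_t\times B_t$.

Fix an integer $N\ge\max(\Delta_1,1/\epsilon)$, and let $R(x,\bar x)$ be the Taylor polynomial of $r$ at $0$ of degree $N$. As in \cite{DA}, we treat $x$ and $\bar x$ as independent variables. We claim that
\begin{equation}\label{polar}
|R(y,\bar x)|\le Ct\quad\text{and}\quad |r(x)|\le Ct\qquad\text{for }x,y\in B_t .
\end{equation}

By Diederich and Forn\ae ss \cite{DF}, there are $0<\kappa<1$ and a plurisubharmonic function $\varrho$ on $\Omega$ with $c|r|^\kappa\le-\varrho\le C|r|^\kappa$. Apply the sub-mean value inequality to $\zeta\mapsto\varrho(t\nu+\varphi_t(t^\epsilon\zeta))$. The result is
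\begin{equation}\label{mean}
\int_{\B}\big|r\big(t\nu+\varphi_t(t^\epsilon\zeta)\big)\big|^\kappa\,dV(\zeta)\le Ct^\kappa .
\end{equation}
For $x\in B_t$ we have
\begin{equation}\label{errors}
|r(t\nu+x)-r(x)|\le Ct,\qquad |r(x)-R(x,\bar x)|\le C|x|^{N+1}\le Ct .
\end{equation}
The function
\[
H_t(\zeta,\bar\xi)=R\big(\varphi_t(t^\epsilon\zeta),\overline{\varphi_t(t^\epsilon\xi)}\big)
\]
is holomorphic in $(\zeta,\bar\xi)$ and uniformly bounded on $\B(t^{-\epsilon})\times\B(t^{-\epsilon})$. So on $\B\times\B$ it differs from its Taylor polynomial $Q_t$ of degree $N$ by at most $Ct^{\epsilon(N+1)}\le Ct$. Combining this with \eqref{mean} and \eqref{errors}, we find
\[
\Big(\int_\B|Q_t(\zeta,\bar\zeta)|^\kappa\,dV(\zeta)\Big)^{1/\kappa}\le Ct .
\]
On the finite dimensional space of polynomials of degree at most $N$, the left side is continuous, homogeneous of degree one, and positive except at $0$. It therefore dominates the coefficients. Thus $|H_t|\le Ct$ on $\B\times\B$, and \eqref{polar} follows.\\

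\noindent\textit{Step Four.} The set $B_t$ lies in a polydisc.

Define holomorphic polynomials $\rho_i(x)=\overline{e_i^*\big(R(\cdot,\bar x)\big)}$. By \eqref{dual2}, \eqref{cauchy} and \eqref{polar},
\begin{equation}\label{rho}
|\rho_i|\le Ct^{1-v_i-\eta}\quad\text{on }B_t .
\end{equation}
By the choice of the $e_i$, there are finitely many $h_\beta\in I_{1/2}$ with
\[
R(y,\bar x)=\sum_ie_i(y)\overline{\rho_i(x)}+\sum_\beta h_\beta(y)\bar x^\beta .
\]

Let $\gamma$ be any curve at $0$ and let $T=T(\gamma)$. Since $r\circ\gamma$ is real, its Taylor series contains a monomial $\zeta^k\bar\zeta^{T-k}$ with $k\le T/2$. This monomial also occurs in $R(\gamma,\bar\gamma)$, because $(N+1)\ord\gamma>T$. Each $h_\beta\circ\gamma$ vanishes to order greater than $T/2$ and so does not contribute to it. Hence there is an $i$ with $\ell_{\gamma,k}(e_i)\ne0$ and $\ell_{\gamma,T-k}(\rho_i)\ne0$. The first condition gives $k\ge v_iT$, and then the second gives
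\[
\ord(\rho_i\circ\gamma)\le(1-v_i)T .
\]
In view of \eqref{curves}, we have shown that for every $j$ and every $\gamma$,
\begin{equation}\label{valuative}
\ord(z_j\circ\gamma)\ge\min_i\frac{\mu_j}{1-v_i}\,\ord(\rho_i\circ\gamma).
\end{equation}

We now use the curve criterion of Lejeune-Jalabert and Teissier \cite{LT}. It states that if $f,g_1,\dots,g_m\in\Oo$ and $\ord(f\circ\gamma)\ge\min_i\ord(g_i\circ\gamma)$ for every $\gamma$, then $|f|\le C\max_i|g_i|$ near $0$. Fix $j$ and pick positive rational numbers $b_i$ with
\[
\frac{\mu_j}{1-v_i}-\eta\le b_i\le\frac{\mu_j}{1-v_i}\le2 .
\]
Let $d$ be a common denominator of the $b_i$. By \eqref{valuative}, the criterion applies to $f=z_j^d$ and $g_i=\rho_i^{db_i}$. So $|z_j|\le C\max_i|\rho_i|^{b_i}$ near $0$. Since $(1-v_i-\eta)b_i\ge\mu_j-3\eta$, estimate \eqref{rho} yields
\begin{equation}\label{inside}
|z_j|\le Ct^{\mu_j-3\eta}\quad\text{on }B_t .
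\end{equation}

\medskip
\noindent\textit{Step Five.} The set $B_t$ contains a polydisc.

Define $G_t:\B\to\C^n$ by
\[
G_t(\zeta)=\Big(t^{-\mu_j}z_j\big(\varphi_t(t^\epsilon\zeta)\big)\Big)_{1\le j\le n}.
\]
Then $G_t(0)=0$, and $|G_t|\le Ct^{-3\eta}$ by \eqref{inside}. Each component $f$ of the germ $t^{-\epsilon}\varphi_t^{-1}$ has $\|f\|_t\le1$. By \eqref{dual1} and \eqref{cauchy}, it satisfies $|\partial f/\partial z_j(0)|\le Ct^{-\mu_j-\eta}$. In other words,
\[
\|G_t'(0)^{-1}\|\le Ct^{-\eta}.
\]

The map $G_t'(0)^{-1}G_t$ is bounded by $Ct^{-4\eta}$, and its derivative at $0$ is the identity. By the Cauchy estimates, its derivative is within $\frac12$ of the identity on $\B(ct^{4\eta})$. So its image contains a ball of radius $ct^{4\eta}$ about $0$, and $G_t(\B)\supset\B(ct^{5\eta})$. It now follows from \eqref{polar} that
\begin{equation}\label{outside}
|r|\le Ct\quad\text{on }\{|z_j|<ct^{\mu_j+5\eta},\ 1\le j\le n\}.
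\end{equation}

Give $z_j$ and $\bar z_j$ the weight $\mu_j+5\eta$, and let $s$ be the lowest weight that occurs in the Taylor series of $r$. As $t\to0$, the functions
\[
t^{-s}\,r(t^{\mu_1+5\eta}z_1,\dots,t^{\mu_n+5\eta}z_n)
\]
converge to a non-zero polynomial. So \eqref{outside} forces $s\ge1$. The coordinates do not depend on $\eta$, and we may let $\eta\to0$. We conclude that
\begin{equation}\label{weights}
\sum_j(\alpha_j+\beta_j)\mu_j\ge1\quad\text{for every monomial }z^\alpha\bar z^\beta\text{ of }r .
\end{equation}

\medskip
\noindent\textit{Step Six.} Computation of the types.

If $\gamma$ parametrizes the $z_j$-axis, then $T(\gamma)\le1/\mu_j$ by \eqref{curves} and $T(\gamma)\ge1/\mu_j$ by \eqref{weights}. Thus each $k_j=1/\mu_j$ is an integer. By (C1) and \eqref{weights}, $(k_1,\dots,k_n)\le(m_1,\dots,m_n)$ lexicographically.

Take a $j$-dimensional linear subspace on which $dz_1(0),\dots,dz_j(0)$ are independent. By \eqref{curves}, every curve in this subspace satisfies
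\[
\ord\gamma=\min_{i\le j}\ord(z_i\circ\gamma)\ge\mu_jT(\gamma).
\]
Together with (C2), this gives $m_j\le\Delta_{n-j+1}\le k_j$ for every $j$. The lexicographic inequality then forces $m_j=\Delta_{n-j+1}=k_j$ for every $j$.
\end{proof}

\section{Domains with Inequivalent Metrics}

We now verify the hypotheses of Theorem \ref{Crit} under each of the curvature conditions.

\begin{proof}[Proof of Theorem \ref{Bdry}]
There is $c_0>0$ such that $r(x+t\nu)\le r(x)-c_0t$ for small $|x|$ and small $t>0$. Let $\gamma$ be a curve at $p$ and let $T=T(\gamma)$. For a sufficiently small constant $c_1>0$, the discs
\[
\psi_t(\zeta)=t\nu+\gamma(c_1t^{1/T}\zeta),\qquad|\zeta|\le1,
\]
satisfy $r\circ\psi_t\le-c_0t/2$. So they lie in $\Omega$, at distance at least $ct$ from the boundary, and they shrink to $p$ as $t\to0$.

In both cases we will have locally biholomorphic maps $\Phi_q:\B\to\Omega$ with $\Phi_q(0)=q$, and we take $\varphi_t=\Phi_{t\nu}-t\nu$. Condition (1) of Theorem \ref{Crit} is then clear. Since $c_1t^{\epsilon/2}\ge t^\epsilon$ for small $t$, condition (2) follows from this statement:
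\begin{itemize}
\item[$(*)$] for every $\epsilon>0$ and all small $t$, the restriction of $\psi_t$ to $\D(t^\epsilon)$ has a holomorphic lift through $\Phi_{t\nu}$ that sends $0$ to $0$.
\end{itemize}

\medskip
\noindent\textit{Case 1:} the scalar curvature of $\oB$ is bounded below near $p$.

The domain is hyperconvex \cite{DF}, so $\oB$ is complete \cite{BP,He99}. We take the maps $\Phi_q$ from Proposition \ref{charts}. By \eqref{bilip}, the set $\Phi_q(\B(\frac12))$ contains the $\oB$-ball of a fixed radius about $q$. As $\Phi_q$ is injective, $(*)$ will follow if the $\oB$-diameter of $\psi_t(\D(t^\epsilon))$ tends to $0$. We prove this by a length--area argument of the kind used for holomorphic curves in \cite{Gr}.

Let $A(s)=\int_{\D(s)}\psi_t^*\oB$, and let $L(s)$ be the $\oB$-length of the loop $\psi_t|_{b\D(s)}$. Since $c\le K\le C\delta^{-2n}$, we have $|\log K\circ\psi_t|\le C\log(1/t)$. Jensen's formula gives
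\[
\int_0^1A(s)\,\frac{ds}s\le C\log\frac1t .
\]
As $A$ is increasing, $A(t^{\epsilon/2})\le C/\epsilon$. By the Cauchy--Schwarz inequality, $L(s)^2\le CsA'(s)$. Integrating against $ds/s$, we find $s_0\in[t^\epsilon,t^{\epsilon/2}]$ with
\[
L(s_0)^2\le\frac{C}{\epsilon^2\log(1/t)} .
\]

For small $t$, the loop $\Gamma=\psi_t|_{b\D(s_0)}$ lies in the chart centered at any one of its points. The cone over $\Gamma$ in that chart has area at most $CL(s_0)^2$. The form $\oB$ is exact on $\Omega$, so Stokes' theorem gives
\begin{equation}\label{area}
A(s_0)\le CL(s_0)^2 .
\end{equation}

Now let $q\in\psi_t(\D(s_0))$, and suppose that $\Gamma$ misses $\Phi_q(\B(\rho))$ for some $\rho\le1$. Then $\Phi_q^{-1}\circ\psi_t$ is a proper holomorphic map from
\[
\D(s_0)\cap\psi_t^{-1}\big(\Phi_q(\B(\rho))\big)
\]
to $\B(\rho)$. Its image is an analytic curve through $0$, which has Euclidean area at least $\pi\rho^2$ by Lelong's inequality. From \eqref{bilip} and \eqref{area} we get $\rho\le CL(s_0)$.

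Thus every point of $\psi_t(\D(s_0))$ is within $\oB$-distance $CL(s_0)$ of $\Gamma$. So the diameter of $\psi_t(\D(s_0))$ is at most $CL(s_0)$, which tends to $0$ with $t$. This proves $(*)$.\\

\noindent\textit{Case 2:} there is a complete K\"ahler metric $\omega$ with negatively pinched holomorphic sectional curvature.

By Wu and Yau \cite[Lemma 13 and Theorem 9]{WY}, $\omega$ is equivalent to a K\"ahler metric of quasi-bounded geometry. In particular, there are locally biholomorphic maps $\Phi_q:\B\to\Omega$ with $\Phi_q(0)=q$ and $C^{-1}\omega_0\le\Phi_q^*\omega\le C\omega_0$, where $C$ does not depend on $q$. So there is $c>0$ such that every path from $q$ of $\omega$-length less than $c$ lifts to a path from $0$ in $\B(\frac12)$.

By the Ahlfors--Schwarz lemma, $\psi_t^*\omega$ is at most a fixed multiple of the Poincar\'e metric. Hence $\psi_t$ sends the radii of $\D(t^\epsilon)$ to paths of length at most $Ct^\epsilon$. For small $t$ all of these paths lift, and their lifts define the map required in $(*)$.
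\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The first assertion follows from Theorem \ref{Curv} and part (1) of Theorem \ref{Bdry}. For the second, consider
\begin{equation}\label{example}
\Omega_n=\Big\{z\in\C^n:\ |z_1|^2+|z_2^2-z_3^3|^2+|z_3|^8+\sum_{j=4}^n|z_j|^2<1\Big\}.
\end{equation}
This set is bounded and pseudoconvex. Give $z_2$ the weight $3$, $z_3$ the weight $2$, and the other variables the weight $1$. Each term in \eqref{example} is then non-negative and homogeneous of positive degree. So $\Omega_n$ is connected, and the weighted Euler field is transverse to its boundary, which is therefore smooth. Every bounded domain with smooth real analytic boundary is of finite type, see \cite{DA}.

Let $p=(1,0,\dots,0)$. The curve $(1,\zeta^3,\zeta^2,0,\dots,0)$ has $T=16$, so $\Delta_1\ge8$. On the other hand, the defining function is $2\operatorname{Re}(z_1-1)$ plus the sum of the squared moduli of
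\[
z_1-1,\quad z_2^2-z_3^3,\quad z_3^4,\quad z_4,\ \dots,\ z_n .
\]
Along any non-singular curve at $p$, one of these functions vanishes to order at most $3$. Hence such a curve has $T\le6$, and $m_n\le6$ by (C2). So $p$ is not $h$-extendible, and the two metrics are not equivalent on $\Omega_n$.
\end{proof}

The next corollary collects what we now know about such domains. The conclusions in (3), (4) and (5) were previously available for the examples discussed in Section 1.2.

\begin{corollary}
Let $\Omega$ be a smoothly bounded pseudoconvex domain with a boundary point of finite type that is not $h$-extendible. Then
\begin{enumerate}
\item $\oB$ and $\oE$ are not equivalent,
\item $\log J$ is unbounded,
\item the scalar, Ricci and holomorphic sectional curvatures of $\oB$ are unbounded below,
\item $\Omega$ has no complete K\"ahler metric with negatively pinched holomorphic sectional curvature,
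\item $\Omega$ does not have the uniform squeezing property.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem \ref{Main}, and (2) follows from (1) by Theorem \ref{Inv}. A lower bound on the Ricci or the holomorphic sectional curvature gives one on the scalar curvature, so (3) and (4) follow from Theorem \ref{Bdry}. Part (5) follows from (1) and Yeung's theorem \cite{Ye}.
\end{proof}

\begin{remark}
The result of \cite{BSY} quoted in the introduction is a non-tangential converse to part (1) of Theorem \ref{Bdry}. We do not claim that $h$-extendibility of every boundary point is sufficient for $\oB$ and $\oE$ to be equivalent. That would require control of tangential approach as well.
\end{remark}

\appendix
\section{Details of Lemma \ref{maxp}}

After shrinking $\rho$, we may assume that $u$ is smooth on the closed ball, which is compact because $\oE$ is complete. Let $d$ be the $\oE$-distance from $q$ and let $\chi=\rho^2-d^2$. The function $e^{bu}\chi^2$ attains its maximum over the ball at an interior point $x$. By Calabi's barrier argument, we may compute as if $\chi$ were smooth at $x$.

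Since $\Ric(\oE)=-\oE$, the Laplacian comparison theorem gives $\Delta_{KE}\chi\ge-C(n,\rho)$. Also $|\nabla\chi|\le2\rho$. Hence $\Delta_{KE}\log\chi\ge-C(n,\rho)\chi^{-2}$. At the point $x$ we get
\[
0\ge\Delta_{KE}(bu+2\log\chi)\ge b(ae^{bu}-c)-C(n,\rho)\chi^{-2}.
\]
So $e^{bu}\chi^2\le C(n,a,b,c,\rho)$ at $x$, and therefore also at $q$, where $\chi=\rho^2$.

\end{document}
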